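\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observations}[theorem]{Observations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\restr}{\mathbin{\vrule height7pt width.5pt depth0pt\vrule height.5pt width6pt depth0pt}}
\DeclareMathOperator{\dist}{dist}

\title{Set-decomposition of normal rectifiable $G$-chains\\ \emph{via} projection and exhaustion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
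\maketitle

\begin{abstract}
Goldman and Merlet proved that a normal rectifiable flat chain with coefficients in a complete Abelian normed group splits into countably many set-indecomposable subchains. We give a short proof of their theorem in the same generality. By projecting onto a single $k$-plane and averaging over translations, we show that a nonzero normal rectifiable $k$-chain cannot be decomposed into uniformly small pieces. A greedy selection then yields the result. The argument uses neither the deformation theorem, nor $h$-masses, nor any compactness theorem for chains.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of the decomposition theorem of Goldman and Merlet~\cite{GM24}. That theorem is a counterpart, for general coefficients, of the decompositions of integral currents~\cite[4.2.25]{Federer} and of sets of finite perimeter~\cite{ACMM}. It is used in~\cite{GM22} to study tensor flat chains.\medskip

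We first fix the setting, which is that of~\cite{GM24}. Throughout, $(G,+,|\cdot|_G)$ is a complete Abelian normed group and $0\le k\le n$. A \emph{chain} is a flat chain with coefficients in $G$ in the sense of~\cite{Fleming,White}, whose support need not be compact. We write $\F$ for the flat norm and $\M$ for the mass. A chain $A$ is \emph{normal} when $\N(A):=\M(A)+\M(\pt A)$ is finite. A chain $A$ of finite mass has a restriction $A\restr S$ to each Borel set $S$, and $\mu_A(S):=\M(A\restr S)$ defines a finite Borel measure.

A $k$-chain $A$ of finite mass in $\R^n$ is \emph{rectifiable} when $A=A\restr\Sigma$ for a countably $k$-rectifiable Borel set $\Sigma$. It then has the form $A=w\xi\h^k\restr\Sigma$, with a Borel multiplicity $w:\Sigma\to G$ and a Borel orientation $\xi$, and $\mu_A=|w|_G\,\h^k\restr\Sigma$, see~\cite[Section~6]{White}. Restrictions of rectifiable chains are rectifiable.

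\begin{definition}[\cite{GM24}]
Let $A$ be a normal $k$-chain in $\R^n$.\smallskip

\noindent(1) Given a finite or countable partition of $\R^n$ into Borel sets $S_j$, possibly empty, the chains $A_j:=A\restr S_j$ form a \emph{set-decomposition} of $A$ if $\N(A)=\sum\N(A_j)$. A chain $B$ which occurs in some set-decomposition of $A$ is a \emph{set-subchain} of $A$, and we write $B\preceq A$.\smallskip

\noindent(2) The chain $A$ is \emph{set-indecomposable} if none of its set-decompositions has two nonzero terms. Equivalently, each of them consists of $A$ and zeros.
\end{definition}

\begin{theorem}[{\cite{GM24}}]\label{thm_main}
Every normal rectifiable $k$-chain in $\R^n$ has a set-decomposition whose terms are all set-indecomposable.
\end{theorem}

Rectifiability enters the proof only through the following statement.

\begin{proposition}\label{prop_big}
Let $A\ne0$ be a normal rectifiable $k$-chain in $\R^n$. There exists $\delta>0$ such that every set-decomposition of $A$ has a term of mass larger than $\delta$.
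\end{proposition}

We make a few comments on the method and on its sources.\medskip

\noindent(a) To our knowledge, the only previous proof of Theorem~\ref{thm_main} for general $G$ is the one in~\cite{GM24}. There, a higher integrability lemma provides a concave function $h$ with $h'(0^+)=\infty$ for which the $h$-mass $\M_h(A)$ is finite. White's deformation theorem~\cite{White} then gives an isoperimetric inequality
\begin{equation}\label{eq_GM}
\F(B)\le\eta(\M(B))\,\big(\M_h(B)+\N(B)\big),\qquad \eta(0^+)=0.
\end{equation}
Finally, an abstract decomposition principle, proved by a min-max construction, is applied in a group of chains which is shown to be complete for $\M_h+\N$. A second proof, in~\cite[Appendix~B]{GM24}, also relies on~\eqref{eq_GM} and requires $G$ to be boundedly compact.\medskip

\noindent(b) The need to exclude decompositions into ``dust'' is pointed out in~\cite{GM24}, and Proposition~\ref{prop_big} is implicit there, since it follows by summing~\eqref{eq_GM} over the pieces. Our observation is that much less than~\eqref{eq_GM} is needed. As $\delta$ may depend on $A$, it is enough to look at $A$ near one compact subset of one Lipschitz graph, on which the multiplicity is bounded from below. After projection we deal with $k$-chains in $\R^k$, where the required estimate (Lemma~\ref{lem_average}) comes from Fubini's theorem.\medskip

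\noindent(c) The individual tools are classical. Projecting a localized normal current to $\R^k$, where it behaves like a $BV$ function, is a standard device, see~\cite[Section~3]{AK} and, for a recent use, \cite{DelNin}. Averaging over translations is a well-known route to inequalities of isoperimetric type, see~\cite{CSC}. The greedy selection is the exhaustion argument by which one splits a finite measure into atoms and sets of small measure.\medskip

\noindent(d) Related schemes appear in two neighbouring settings. In~\cite[Section~4]{BPR}, the components of a set of finite perimeter are obtained as the atoms of a $\sigma$-algebra. In~\cite[Section~4]{BDNP}, an integral current is decomposed by repeatedly removing a large indecomposable component, which is found by compactness.\medskip

\noindent(e) Proposition~\ref{prop_big} fails without rectifiability. For instance, the real $1$-chain $e_1\h^2\restr[0,1]^2$ has set-decompositions into arbitrarily thin horizontal strips.\bigskip

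The contribution of this note is thus a proof which dispenses with all three steps described in~(a). From the theory of flat chains we use only the lower semicontinuity of mass and the basic properties of restrictions, slices, projections and translations. They are stated where they are needed.\medskip

Section~\ref{S_exh} contains the exhaustion lemma. In Section~\ref{S_proof} we prove Proposition~\ref{prop_big} and then Theorem~\ref{thm_main}.

\section{An exhaustion lemma}\label{S_exh}

\begin{lemma}\label{lem_exh}
Let $A$ be a normal chain and let $\CC$ be any family of chains containing $0$. Then $A$ has a set-decomposition $(R,A_1,A_2,\dots)$ such that every $A_j$ belongs to $\CC$ and no nonzero set-subchain of $R$ belongs to $\CC$.
\end{lemma}

We recall the following from~\cite[Sections~3 and~4]{Fleming}. The restriction $A\restr S$ is additive in $A$ and in $S$, and $(A\restr S)\restr S'=A\restr(S\cap S')$. The functionals $\M$ and $\N$ are subadditive and lower semicontinuous under flat convergence, hence also under convergence in mass, because $\F\le\M$.

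\begin{observations}\label{obs} Let $A$ be a normal chain.\smallskip

\noindent(1) If $S$ is the union of a sequence of disjoint Borel sets $S_j$, then $\sum A\restr S_j$ converges in mass to $A\restr S$, since $\mu_A$ is a finite measure. Therefore
\begin{equation}\label{eq_sub}
\N(A\restr S)\le\sum\N(A\restr S_j).
\end{equation}

\noindent(2) If $B\preceq A$, then $\N(A)=\N(B)+\N(A-B)$. Indeed, if $(B,B_1,B_2,\dots)$ is a set-decomposition of $A$, then~\eqref{eq_sub} gives
\[
\N(A)\le\N(B)+\N(A-B)\le\N(B)+\sum\N(B_j)=\N(A).
\]

\noindent(3) The relation $\preceq$ is transitive. Indeed, if a term $A\restr S_j$ of a set-decomposition of $A$ has a set-decomposition given by sets $S'_i$, then replacing $S_j$ by the sets $S_j\cap S'_i$ gives again a set-decomposition of $A$.
\end{observations}

\begin{proof}[Proof of Lemma~\ref{lem_exh}]
Set $X_0:=\R^n$ and $R_0:=A$. Given the normal chain $R_{j-1}=A\restr X_{j-1}$, choose $A_j\in\CC$ such that $A_j\preceq R_{j-1}$ and
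\begin{equation}\label{eq_greedy}
\M(A_j)\ge\tfrac12\sup\{\M(B): B\in\CC,\ B\preceq R_{j-1}\}.
\end{equation}
This is possible because $B=0$ is admissible and the supremum is at most $\M(A)$. Write $A_j=A\restr S_j$ with $S_j\subset X_{j-1}$ Borel, and set $X_j:=X_{j-1}\setminus S_j$ and $R_j:=A\restr X_j$. By Observation~\ref{obs}(2),
\[
\N(R_j)=\N(R_l)+\sum_{j<i\le l}\N(A_i)\qquad\text{for }0\le j<l.
\]
As $l\to\infty$, the chains $R_l$ converge in mass to $R:=A\restr\bigcap_l X_l$. By lower semicontinuity,
\[
\N(R_j)\ge\N(R)+\sum_{i>j}\N(A_i),
\]
and the reverse inequality holds by~\eqref{eq_sub}. Hence $(R,A_{j+1},A_{j+2},\dots)$ is a set-decomposition of $R_j$ for every $j\ge0$. For $j=0$, this is a set-decomposition of $A$.

Let now $B\in\CC$ with $B\preceq R$. For every $j\ge1$ we have $B\preceq R\preceq R_{j-1}$, so that $\M(B)\le2\M(A_j)$ by~\eqref{eq_greedy}. Since $\sum\M(A_j)\le\M(A)<\infty$, we get $B=0$.
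\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{S_proof}

We denote by $|E|$ the Lebesgue measure of $E\subset\R^k$ and by $\omega_k$ that of the unit ball. By additivity of the restriction, any two $k$-chains $B$, $B'$ of finite mass satisfy
\begin{equation}\label{eq_mu}
\mu_B(E)\le\M(B-B')+\mu_{B'}(E)\qquad\text{for every Borel set }E.
\end{equation}
For $k\ge1$, we use three standard facts. They do not require compact supports, see~\cite{DPH} for a general account.\medskip

\noindent\textbf{Slicing} (\cite[Theorem~5.7]{Fleming}). Let $B$ be a normal $k$-chain, let $K$ be a nonempty compact set and let $U_t:=\{x:\dist(x,K)<t\}$. Then
\[
\int_0^\infty\M\big(\pt(B\restr U_t)-(\pt B)\restr U_t\big)\,dt\le\M(B).
\]
In particular, for each $r\in(0,1]$ there exists $t\in(0,r)$ with
\begin{equation}\label{eq_slice}
\M\big(\pt(B\restr U_t)\big)\le\M(\pt B)+\frac{\M(B)}r\le\frac{\N(B)}r.
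\end{equation}

\noindent\textbf{Projection} (\cite[Section~5]{Fleming}, \cite[Section~6]{White}). Let $\pi:\R^k\times\R^{n-k}\to\R^k$ be the projection on the first factor. The push-forward $\pi_\#$ is additive, commutes with $\pt$ and does not increase mass. If $B=w\xi\h^k\restr X$, where $X$ is a Borel subset of the graph of a Lipschitz map $\R^k\to\R^{n-k}$, then $\pi_\#B$ is the rectifiable chain carried by $\pi(X)$ with multiplicity $\pm w(x)$ at $\pi(x)$.\medskip

\noindent\textbf{Translation} (\cite[Section~6]{Fleming}). Let $\tau_vB$ be the translate of a chain $B$ by a vector $v$, and let $H_vB$ be the prism swept out by $B$ during the translation. Then
\[
\tau_vB-B=\pt H_vB+H_v\pt B\qquad\text{and}\qquad\M(H_vB)\le|v|\,\M(B).
\]

\begin{lemma}\label{lem_average}
Let $k\ge1$, let $T$ be a normal $k$-chain in $\R^k$ and let $E\subset\R^k$ be a bounded Borel set. For every $\eps>0$,
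\[
\mu_T(E)\le\eps\,\M(\pt T)+\frac{|E|}{\omega_k\eps^k}\,\M(T).
\]
\end{lemma}

\begin{proof}
Let $v\in\R^k$ with $|v|<\eps$. The prism $H_vT$ vanishes, being a $(k+1)$-chain in $\R^k$. Thus $\tau_vT-T=H_v\pt T$, and~\eqref{eq_mu} gives
\[
\mu_T(E)\le\M(T-\tau_vT)+\mu_{\tau_vT}(E)\le\eps\,\M(\pt T)+\mu_T(E-v).
\]
We average over the ball $\{|v|<\eps\}$. The result follows since, by Fubini's theorem, $\int_{\R^k}\mu_T(E-v)\,dv=|E|\,\M(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_big}]
Write $A=w\xi\h^k\restr\Sigma$. If $k=0$, then $\Sigma$ is countable, so $\mu_A(\{x\})>0$ for some point $x$, and any positive $\delta<\mu_A(\{x\})$ works. We now assume $k\ge1$.\medskip

\noindent\textit{Step 1 (Choice of $\delta$).}
Up to an $\h^k$-null set, $\Sigma$ is covered by countably many Lipschitz graphs over $k$-planes~\cite[Proposition~2.76]{AFP}. Since $\mu_A=|w|_G\,\h^k\restr\Sigma$ is nonzero and inner regular, we can find one of these graphs $\Gamma$, a number $\theta>0$ and a compact set $K\subset\Sigma\cap\Gamma$ such that
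\[
\h^k(K)>0\qquad\text{and}\qquad |w|_G\ge\theta\ \text{ on }K.
\]
We choose orthonormal coordinates in which $\Gamma$ is a graph over $\R^k$. As $K$ is a Lipschitz image of $\pi(K)$, we have
\[
m:=\theta\,|\pi(K)|>0.
\]
The neighbourhoods $U_r$ of $K$ decrease to $K$ as $r\downarrow0$. We may therefore fix $r\in(0,1]$, then $\eps>0$, and then $\delta>0$ such that
\begin{equation}\label{eq_choice}
\mu_A(U_r\setminus K)\le\frac m4,\qquad\quad
\frac\eps r\,\N(A)\le\frac m4,\qquad\quad
\frac{\delta}{\theta\omega_k\eps^k}\,\M(A)\le\frac m4.
\end{equation}

\noindent\textit{Step 2 (Projection of the pieces).}
Suppose that $A$ has a set-decomposition $A_j=A\restr S_j$ with $\M(A_j)\le\delta$ for every $j$. Since $\pi$ maps $K$ homeomorphically onto $\pi(K)$, the sets $E_j:=\pi(K\cap S_j)$ form a Borel partition of $\pi(K)$. The multiplicity of $P_j:=\pi_\#(A_j\restr K)$ has norm at least $\theta$ on $E_j$, so
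\begin{equation}\label{eq_Ej}
\theta|E_j|\le\mu_{P_j}(E_j)\le\M(A_j)\le\delta.
\end{equation}
We have no control on $\pt P_j$, so we compare $P_j$ with $T_j:=\pi_\#(A_j\restr U_{t_j})$, where $t_j\in(0,r)$ is given by~\eqref{eq_slice} for $B=A_j$. This chain satisfies
\[
\M(P_j-T_j)\le\mu_{A_j}(U_r\setminus K),\qquad
\M(\pt T_j)\le\frac{\N(A_j)}r,\qquad
\M(T_j)\le\M(A_j).
\]
Using~\eqref{eq_Ej} and~\eqref{eq_mu}, and then Lemma~\ref{lem_average} with $|E_j|\le\delta/\theta$, we obtain
\begin{align*}
\theta|E_j|&\le\M(P_j-T_j)+\mu_{T_j}(E_j)\\
&\le\mu_{A_j}(U_r\setminus K)+\frac\eps r\,\N(A_j)+\frac{\delta}{\theta\omega_k\eps^k}\,\M(A_j).
\end{align*}
We sum over $j$. The left-hand sides add up to $m$. Since $\sum\mu_{A_j}=\mu_A$ and $\sum\N(A_j)=\N(A)$, the three terms on the right add up to the three quantities bounded in~\eqref{eq_choice}. Hence $m\le3m/4$, a contradiction.
\end{proof}

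The theorem now follows from two applications of Lemma~\ref{lem_exh}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $A$ be normal and rectifiable. We apply Lemma~\ref{lem_exh} with the family of set-indecomposable chains, which contains $0$. This gives a set-decomposition $(R,A_1,A_2,\dots)$ of $A$ in which every $A_j$ is set-indecomposable and
\begin{equation}\label{eq_R}
\text{no nonzero set-subchain of $R$ is set-indecomposable.}
\end{equation}
It remains to show that $R=0$.

Suppose that $R\neq0$. As $R$ is normal and rectifiable, Proposition~\ref{prop_big} applies to it and provides some $\delta>0$. We apply Lemma~\ref{lem_exh} to $R$ with the family of chains of mass at most $\delta$, and get a set-decomposition $(R',B_1,B_2,\dots)$ of $R$. Since $\M(B_j)\le\delta$ for every $j$, the choice of $\delta$ forces $R'\ne0$. Moreover, the lemma ensures that
\[
s:=\inf\{\M(B): B\preceq R',\ B\ne0\}\ge\delta>0,
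\]
and $s$ is finite because $R'\preceq R'$.

Choose a nonzero $B\preceq R'$ with $\M(B)<2s$. Each nonzero term of a set-decomposition of $B$ is a set-subchain of $R'$, so it has mass at least $s$. As the masses of the terms add up to $\M(B)$, there cannot be two such terms. Thus $B$ is set-indecomposable. Since $B\preceq R'\preceq R$, this contradicts~\eqref{eq_R}.
\end{proof}

\begin{thebibliography}{ACMM01}

\bibitem[ACMM01]{ACMM}
L.~Ambrosio, V.~Caselles, S.~Masnou, and J.-M. Morel.
\newblock Connected components of sets of finite perimeter and applications to image processing.
\newblock {\em J. Eur. Math. Soc.}, 3(1):39--92, 2001.

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\newblock {\em Functions of bounded variation and free discontinuity problems}.
\newblock Oxford University Press, New York, 2000.

\bibitem[AK00]{AK}
L.~Ambrosio and B.~Kirchheim.
\newblock Currents in metric spaces.
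\newblock {\em Acta Math.}, 185(1):1--80, 2000.

\bibitem[BDNP22]{BDNP}
P.~Bonicatto, G.~Del~Nin, and E.~Pasqualetto.
\newblock Decomposition of integral metric currents.
\newblock {\em J. Funct. Anal.}, 282(7):Paper No. 109378, 2022.

\bibitem[BPR20]{BPR}
P.~Bonicatto, E.~Pasqualetto, and T.~Rajala.
\newblock Indecomposable sets of finite perimeter in doubling metric measure spaces.
\newblock {\em Calc. Var. Partial Differential Equations}, 59(2):Paper No. 63, 2020.

\bibitem[CSC93]{CSC}
T.~Coulhon and L.~Saloff-Coste.
\newblock Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
\newblock {\em Rev. Mat. Iberoam.}, 9(2):293--314, 1993.

\bibitem[DN26]{DelNin}
G.~Del~Nin.
\newblock Boundary rectifiability and compactness of integral currents via $BV$ functions.
\newblock arXiv:2606.11185, 2026.

\bibitem[DPH12]{DPH}
T.~De~Pauw and R.~Hardt.
\newblock Rectifiable and flat $G$ chains in a metric space.
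\newblock {\em Amer. J. Math.}, 134(1):1--69, 2012.

\bibitem[Fed69]{Federer}
H.~Federer.
\newblock {\em Geometric measure theory}.
\newblock Springer-Verlag, New York, 1969.

\bibitem[Fle66]{Fleming}
W.~H. Fleming.
\newblock Flat chains over a finite coefficient group.
\newblock {\em Trans. Amer. Math. Soc.}, 121:160--186, 1966.

\bibitem[GM22]{GM22}
M.~Goldman and B.~Merlet.
\newblock Tensor rectifiable $G$-flat chains.
\newblock arXiv:2212.04753, 2022.

\bibitem[GM24]{GM24}
M.~Goldman and B.~Merlet.
\newblock Set-decomposition of normal rectifiable $G$-chains via an abstract decomposition principle.
\newblock {\em Rev. Mat. Iberoam.}, 40(6):2073--2094, 2024. arXiv:2212.04752.

\bibitem[Whi99]{White}
B.~White.
\newblock The deformation theorem for flat chains.
\newblock {\em Acta Math.}, 183(2):255--271, 1999.

\end{thebibliography}

\end{document}
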